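\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\cores}{\operatorname{cor}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\theoremstyle{remark}
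\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title[Zero-cycles on rational threefolds]{Quadratic twists, K3 surfaces,
and zero-cycles on geometrically rational threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the boundedness theorems for zero-cycles on geometrically
rational surfaces fail in dimension three. In a single family of
geometrically rational conic bundles, the least odd degree of a closed point
takes every odd value, already over function fields of complex surfaces.
\end{abstract}

\maketitle

\section{Introduction}

On the simplest varieties over a non-closed field, closed points of large
degree can be traded for points of small degree. On a curve of genus $g$,
every zero-cycle of degree at least $g$ is rationally equivalent to an
effective one. A quadric with a point of odd degree has a rational point
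\cite{Springer}. So does a cubic surface with a point of degree prime to
three; see \cite{Coray,VoisinDP,AS} for the successive steps of the proof.

For smooth projective geometrically rational surfaces $X$ in characteristic
zero, Colliot-Th\'el\`ene \cite[Th.~A and B]{CTdP}, building on
\cite{Coray,CTC}, found constants $N$ and $M$, depending only on $K_X^2$,
such that:
\begin{itemize}
\item[(A)] if $X$ has a zero-cycle of degree one then it has closed points of
degrees at most $N$, and these degrees have no common factor;
\item[(B)] if $X$ has a rational point then every zero-cycle of degree at
least $M$ is rationally equivalent to an effective cycle.
\end{itemize}
He asked for analogs for rationally connected varieties of higher dimension.
Voisin \cite{VoisinFano} showed that Fano hypersurfaces need not satisfy such
bounds. For example, the least odd degree of a point on a quartic threefold
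may be arbitrarily large. Smooth quartic threefolds are irrational over the
algebraic closure, so this does not decide whether (A) and (B) extend from
geometrically rational surfaces to geometrically rational threefolds.

We prove that neither statement extends. The examples are conic bundles
\begin{equation} \label{eqn:main}
y^2-az^2=f(u,v),
\end{equation}
with $f$ of bidegree $(4,4)$. They become rational on adjoining $\sqrt{a}$.
For every odd $n$, we find a smooth member of this family, over the function
field of a complex surface, whose least odd degree of a closed point is
exactly $n$ (Theorem~\ref{theo:odd}). The dimension cannot be lowered, by (A).
Neither can the transcendence degree of the field over $\bC$, by the theorem
of Graber, Harris, and Starr \cite{GHS}. As for (B), the threefold
$$
y^2-2z^2=(u^2-1)(u^2-10)(v^2-1)(v^2-10)
$$
has a smooth point over $\bQ$, and acquires non-effective classes of every
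degree over suitable finitely generated fields (Theorem~\ref{theo:eff}).

One difficulty is that these varieties have no geometric birational
invariants to work with. The obstruction comes from the descent datum. The
threefold \eqref{eqn:main} is the twist of a rational threefold by an
involution fixing a K3 surface, and points of odd degree specialize to that
surface.

Section~\ref{sect:twist} relates points on quadratic twists to points on fixed
loci. Facts on rational connectedness are collected in Section~\ref{sect:rc}
and applied to symmetric powers of K3 surfaces in Section~\ref{sect:sym}.
We disprove (A) for threefolds in Section~\ref{sect:odd}.
Section~\ref{sect:eff} treats (B) by an independent argument, using
unramified cohomology.

\section{Quadratic twists}
\label{sect:twist}

\subsection*{Degrees of points}
All varieties are over fields of characteristic zero. For a projective variety
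$X$ over $K$, the $K$-points of the symmetric power $\Sym^m(X)$ are the
effective zero-cycles of degree $m$ on $X$.

\begin{defi}
We write $\odd(X)$ for the least odd degree of a closed point of $X$, with
$\odd(X)=\infty$ when all closed points have even degree.
\end{defi}

An effective cycle of odd degree contains a closed point of odd degree. Thus
if $X$ has an effective cycle of degree two and $m$ is odd then
\begin{equation} \label{eqn:oddsym}
\Sym^m(X)(K)\neq \emptyset \quad \Longleftrightarrow \quad m\ge \odd(X).
\end{equation}

\subsection*{Specialization to the fixed locus}
Let $Y$ be a projective variety over a field $E$, with an involution $\iota$
and fixed locus $Y^{\iota}$. Let $t$ be an indeterminate. Twisting by the
extension $E(\sqrt{t})/E(t)$ gives a projective variety ${}^tY$ over $E(t)$;
see \cite{DR} for the formalism. If $M/E(t)$ is an extension in which $t$ is
not a square, and $\sigma$ generates the Galois group of $M(\sqrt{t})/M$, then
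$$
{}^tY(M)=\{P\in Y(M(\sqrt{t})): \sigma(P)=\iota(P)\}.
$$
The following is an instance of the going-down principle for fixed points,
cf.~\cite[Appendix]{RY}.

\begin{prop} \label{prop:twist}
We have $\odd({}^tY)=\odd(Y^{\iota})$, where degrees are taken over $E(t)$ and
$E$, respectively.
\end{prop}
\begin{proof}
The twist contains $Y^{\iota}\times_E E(t)$, so
$\odd({}^tY)\le \odd(Y^{\iota})$.

Conversely, let $P\in {}^tY(M)$, with $m=[M:E(t)]$ odd. We have
$m=\sum e_id_i$, where $e_i$ and $d_i$ are the ramification indices and
residue degrees of the places of $M$ over $t=0$. Choose a place for which
both are odd, with residue field $E'$. Since $t$ has odd valuation there,
$M(\sqrt{t})/M$ is ramified. The place therefore extends uniquely to
$M(\sqrt{t})$, with the same residue field, and $\sigma$ acts trivially on
that residue field. As $Y$ is projective, $P$ reduces to a point
$\overline{P}\in Y(E')$. The relation $\sigma(P)=\iota(P)$ gives
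$\overline{P}=\iota(\overline{P})$. Since $[E':E]$ is odd and at most $m$, we
get $\odd(Y^{\iota})\le m$.
\end{proof}

\subsection*{Conic bundles and K3 surfaces}
Let $\cL=\cO(2,2)$ on $\bP^1\times \bP^1$ and let $V$ be the affine space of
forms of bidegree $(4,4)$. Write $V^{\circ}\subset V$ for the open subset of
forms defining smooth curves. For $f\in V(E)$ and $a\in E^{\times}$, consider
the double cover
$$
S_f=\{y^2=f\} \ra \bP^1\times\bP^1
$$
and the conic bundle
$$
X_{f,a}=\{y^2-az^2=fw^2\}\subset \bP(\cL\oplus \cL\oplus \cO).
$$
Here the projective bundle parametrizes lines, and $y,z,w$ are the coordinates
on the three summands. We record some basic properties:
\begin{itemize}
\item For $f\in V^{\circ}(E)$, the threefold $X_{f,a}$ is smooth and $S_f$ is
a K3 surface. Indeed, a singular point of $X_{f,a}$ would have $y=z=0$ and lie
over a singular point of $\{f=0\}$.
\item For $f\neq 0$, the threefold $X_{f,a}$ is rational over $E(\sqrt{a})$,
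where its affine equation takes the form $y'z'=f(u,v)$.
\item The surface $S_f=X_{f,a}\cap\{z=0\}$ has an effective cycle of degree
two, namely the fiber over a rational point of $\bP^1\times\bP^1$.
\end{itemize}
The involution $z\mapsto -z$ of $X_{f,1}$ has fixed locus $S_f$, and the
corresponding twist is $X_{f,t}$. Proposition~\ref{prop:twist} yields:

\begin{coro} \label{coro:conic}
For $f\in V^{\circ}(E)$, the threefold $X_{f,t}$ over $E(t)$ satisfies
$$\odd(X_{f,t})=\odd(S_f).$$
\end{coro}

\section{Rationally connected varieties}
\label{sect:rc}

A variety over a field is {\em rationally connected} if it is geometrically
integral and a smooth projective model is rationally connected over the
algebraic closure. A rational point is an example. By convention, a point is
not uniruled.

\subsection*{Sections over curves}
We use three known results:
\begin{itemize}
\item[(R1)] A smooth projective rationally connected variety over the function
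field of a curve, over an algebraically closed field of characteristic zero,
has a rational point \cite{GHS}.
\item[(R2)] Every irreducible complex variety $Z$ has a dominant rational map
to a smooth projective variety $Q$ that is not uniruled, with $Q$ a point if
and only if $Z$ is rationally connected. This is the maximal rationally
connected quotient; see \cite[IV.5]{KollarBook} and \cite[Cor.~1.4]{GHS}.
\item[(R3)] Let $\cY\ra B$ be a projective morphism of irreducible complex
varieties. Suppose that $\cY\times_B C\ra C$ has a section for every morphism
$C\ra B$ from a smooth irreducible curve. Then the generic fiber of $\cY\ra B$
contains a rationally connected subvariety, defined over $\bC(B)$
\cite[Th.~1.3]{GHMS}.
\end{itemize}

\subsection*{Rational maps from Hilbert schemes}
The next statement is due to Lin \cite{Lin}; see also \cite{KL}. We include a
short argument.

\begin{prop} \label{prop:primitive}
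Let $S$ be a complex projective K3 surface and
$\Sym^n(S)\dashrightarrow Q$ a dominant rational map to a smooth projective
variety that is not uniruled. Then $\dim(Q)$ equals $0$ or $2n$.
\end{prop}
\begin{proof}
Let $H$ be the Hilbert scheme of $n$ points on $S$, which is birational to
$\Sym^n(S)$, and fix an ample class $A$. By Yau's theorem and \cite{Beauville},
this class contains a Ricci-flat K\"ahler metric with holonomy
$\mathrm{Sp}(n)$. The holonomy representation is irreducible, so $\Omega^1_H$
is stable of slope zero with respect to $A$ \cite[V.8]{Kobayashi}.

The map $\phi:H\dashrightarrow Q$ is defined outside codimension two. Let
$\cF\subset \Omega^1_H$ be the saturated subsheaf, of rank $\dim(Q)$, that
agrees generically with $\phi^*\Omega^1_Q$. Then $c_1(\cF)$ is the sum of
$\phi^*K_Q$ and an effective divisor. As $Q$ is not uniruled, $K_Q$ is
pseudoeffective \cite{BDPP}. So is $\phi^*K_Q$, because $\phi$ is dominant.
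Hence $c_1(\cF)\cdot A^{2n-1}\ge 0$, and stability forces the rank of $\cF$ to
be $0$ or $2n$.
\end{proof}

\section{Symmetric powers of K3 surfaces}
\label{sect:sym}

We regard $V$ as a complex variety and write $\cS\ra V$ for the projective
family of the surfaces $S_f$. Let $S$ be its generic fiber, a K3 surface over
$F=\bC(V)$, and set
$$
F_n=F(\Sym^n(S)).
$$
We want to exclude $F_n$-points on the smaller odd symmetric powers. In view
of (R3), we exclude all rationally connected subvarieties, first over $F$ and
then over $F_n$.

\subsection*{The generic surface}

\begin{exam} \label{exam:degenerate}
Over the field $\bC(x)$, consider
$$
q=(u_0^2-xu_1^2)(v_0^2-xv_1^2), \quad f_0=xq^2\in V(\bC(x)).
$$
Let $E/\bC(x)$ have odd degree, so that $x$ is not a square in $E$. Then $q$
vanishes at no $E$-point of $\bP^1\times\bP^1$, and $f_0$ takes only non-square
values at such points. Thus $S_{f_0}$ has no point of odd degree.
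\end{exam}

\begin{prop} \label{prop:overF}
For odd $m$, the variety $\Sym^m(S)$ contains no rationally connected
subvariety defined over $F$.
\end{prop}
\begin{proof}
Suppose it does. After resolving singularities and spreading out, we obtain a
dense open $V'\subset V$, a smooth projective family $\cR\ra V'$ with
rationally connected fibers, and a morphism over $V'$
$$
\cR \ra \Sym^m(\cS_{V'}/V').
$$
Choose $f_1\in V'(\bC)$ and put
$$
f_{\lambda}=(1-\lambda)f_0+\lambda f_1,
$$
with $f_0$ as in Example~\ref{exam:degenerate} and $\lambda$ an indeterminate.
This is a $\bC(x,\lambda)$-point of $V'$, since its specialization at
$\lambda=1$ lies in $V'$.

Let $\Omega=\cup_e \bC((\lambda^{1/e}))$, an algebraically closed field. By
(R1), the fiber of $\cR$ over $f_{\lambda}$ has a point over $\Omega(x)$. For
some $e$, this point is defined over
$$
\bC((\lambda^{1/e}))(x)\subset \bC(x)((\lambda^{1/e})).
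$$
Hence $S_{f_{\lambda}}$ has an effective cycle of degree $m$ over the complete
field on the right, and therefore a point over some extension of odd degree of
that field. The residue field of this extension has odd degree over $\bC(x)$.
Since $\cS\ra V$ is proper, the point specializes at $\lambda=0$ to a point of
$S_{f_0}$ over the residue field. This contradicts
Example~\ref{exam:degenerate}.
\end{proof}

\subsection*{Adjoining a generic cycle}

\begin{prop} \label{prop:overFn}
For odd $m<n$, the variety $\Sym^m(S)\times_F F_n$ contains no rationally
connected subvariety defined over $F_n$.
\end{prop}
\begin{proof}
Suppose that $R$ is such a subvariety. The extension $F_n(R)/F$ is regular, so
it is the function field of a smooth projective geometrically integral
$F$-variety $W$. We may choose $W$ with morphisms
$$
\pi:W\ra \Sym^n(S), \quad \psi:W\ra \Sym^m(S),
$$
where the generic fiber of $\pi$ is birational to $R$, and $\psi$ is induced by
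the inclusion of $R$. The image $Z=\psi(W)$ is a geometrically integral
$F$-variety of dimension at most $2m$. By Proposition~\ref{prop:overF}, it
suffices to show that $Z$ is rationally connected.

We pass to the algebraic closure of $F$, which is abstractly isomorphic to
$\bC$. Let $Z\dashrightarrow Q$ be as in (R2). After blowing up $W$, the
composition $W\ra Q$ is a surjective morphism. The general fibers of $\pi$ are
rationally connected and their images sweep out $Q$. These images are points,
as $Q$ is not uniruled. Thus $W\ra Q$ factors through a dominant rational map
$$
\Sym^n(S)\dashrightarrow Q.
$$
We have $\dim(Q)\le 2m<2n$, so $Q$ is a point by
Proposition~\ref{prop:primitive}. Hence $Z$ is rationally connected.
\end{proof}

\begin{coro} \label{coro:K3}
Let $n$ be an odd positive integer.
\begin{itemize}
\item[(1)] We have $\odd(S\times_F F_n)=n$.
\item[(2)] There exist a smooth irreducible complex curve $C$ and a form
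$f\in V^{\circ}(\bC(C))$ with $\odd(S_f)=n$.
\end{itemize}
\end{coro}
\begin{proof}
The case $n=1$ is clear, so assume $n\ge 3$. Over $F_n$, the surface $S$ has a
tautological effective cycle of degree $n$. It has none of degree $n-2$, by
Proposition~\ref{prop:overFn}. Now (1) follows from \eqref{eqn:oddsym}.

For (2), let $B$ be the smooth locus of the irreducible complex variety
$\Sym^n(\cS_{V^{\circ}}/V^{\circ})$, so that $\bC(B)=F_n$. Consider
$$
\cY=\Sym^{n-2}(\cS_{V^{\circ}}/V^{\circ})\times_{V^{\circ}} B \ra B.
$$
By Proposition~\ref{prop:overFn} and (R3), there is a smooth irreducible curve
$C\ra B$ over which $\cY$ has no section. By properness, it has no rational
section either. The composition $C\ra B\ra V^{\circ}$ defines
$f\in V^{\circ}(\bC(C))$. The surface $S_f$ has an effective cycle of degree
$n$, given by $C\ra B$, and none of degree $n-2$. We conclude using
\eqref{eqn:oddsym}.
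\end{proof}

\section{Points of odd degree}
\label{sect:odd}

Let $X$ be the threefold $X_{f,t}$ over $F(t)$, where $f\in V^{\circ}(F)$ is
the generic form. It is smooth, projective, and rational over $F(\sqrt{t})$.

\begin{theo} \label{theo:odd}
Let $n$ be an odd positive integer.
\begin{itemize}
\item[(1)] Over the field $F_n(t)$, the least odd degree of a closed point of
$X$ equals $n$.
\item[(2)] There exist a complex surface with function field $K$, a form
$f\in V^{\circ}(K)$, and $a\in K^{\times}$, such that the least odd degree of a
closed point of the smooth projective geometrically rational threefold
$X_{f,a}$ equals $n$.
\end{itemize}
\end{theo}
\begin{proof}
Combine Corollaries~\ref{coro:conic} and \ref{coro:K3}. In (2), the surface is
$C\times \bP^1$, with $K=\bC(C)(t)$ and $a=t$.
\end{proof}

\begin{rema}
For $n\ge 3$, each threefold in Theorem~\ref{theo:odd} has cycles of degrees
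$2$ and $n$, hence a cycle of degree one. However, all its closed points of
degree less than $n$ have even degree. In particular, they do not generate
$\CH_0$, and no class of degree $n-2$ is effective. The first part shows that
(A) fails for any bound depending only on the geometry of the threefold, as
all the examples are base changes of $X$. The second shows that there is no
bound for our family over function fields of surfaces. Products with
projective spaces give examples in every dimension at least three.
\end{rema}

\subsection*{Birational implications}
The symmetric powers of a Severi--Brauer variety fall into finitely many stable
birational classes \cite{KollarSym}; see \cite{Porzio} for geometrically
rational surfaces. This also fails in dimension three:

\begin{coro}
For odd $m<n$, there is no rational map
$$\Sym^n(X)\times \bP^r\dashrightarrow \Sym^m(X)$$
over $F(t)$, for any $r\ge 0$. Thus the odd symmetric powers of $X$ are
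pairwise not stably birational.
\end{coro}
\begin{proof}
A closed point of degree $n$ gives a smooth $F_n(t)$-point of $\Sym^n(X)$. By
the Lang--Nishimura lemma, such a map would yield an $F_n(t)$-point of the
projective variety $\Sym^m(X)$, contradicting Theorem~\ref{theo:odd}.
\end{proof}

\subsection*{Notes on the literature}
The closest earlier result is Voisin's theorem on quartic threefolds
\cite{VoisinFano}. That paper relates unboundedness to infinite dimensionality
in the sense of Mumford. Here the symplectic structure of the K3 surface enters
through Proposition~\ref{prop:primitive}. This controls rationally connected
families of cycles, and so permits the passage to curves. The use of (R3) to
produce surfaces over $\bC(C)$ without points goes back to \cite{GHMS}.
Degenerations to a pair of conjugate components, as in
Example~\ref{exam:degenerate}, are a familiar device; compare
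\cite{KollarSpec}.

\section{Effectivity}
\label{sect:eff}

The examples above have no rational points for $n\ge 3$, so they do not address
(B). Set
$$
g(u)=(u^2-1)(10-u^2)
$$
and, from now on, let $X$ be a smooth projective compactification over $\bQ$ of
$$
U=\{y^2-2z^2=g(u)g(v)\neq 0\}.
$$
It is rational over $\bQ(\sqrt{2})$ and has the rational point
$$
O:\ (u,v,y,z)=(0,0,10,0).
$$
We use an unramified class of degree three, in the manner of \cite{CTO}. Its
complexity is bounded below by reduction at a place of degeneration, an idea
found in Gabber's appendix to \cite{CTGabber}.

\subsection*{Background on Galois cohomology}
For a field $K$ of characteristic not two, write
$\rH^*(K)=\rH^*(K,\bZ/2)$. Let $(a_1,\ldots,a_i)$ denote the cup product of the
classes of $a_1,\ldots,a_i\in K^{\times}$. Recall that
$$(a,a)=(a,-1), \quad (2,-1)=0.$$
We need the following facts:
\begin{itemize}
\item[(G1)] Let $K$ be a complete discretely valued field with uniformizer
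$\varpi$ and residue field $\kappa$ of characteristic not two. Then $\rH^*(K)$
is a free $\rH^*(\kappa)$-module with basis $1,(\varpi)$ \cite[Part I,
\S 7]{GMS}. Dividing by the ideal generated by $(\varpi)$ gives a ring
homomorphism, the {\em specialization}
$$\rH^*(K)\ra \rH^*(\kappa), \quad (\varpi^ib)\mapsto (\overline{b})
\ \text{ for units } b.$$
\item[(G2)] If $[L:K]=d$ and $b,c\in L^{\times}$ then $\cores_{L/K}(b,c)$ is a
sum of at most $d$ symbols \cite{RT}.
\item[(G3)] Let $\eta\in \rH^3(\bQ(X))$ be unramified, i.e., with trivial
residues at all discrete valuations trivial on $\bQ$. Then $\eta$ extends
uniquely to each local ring of $X$ \cite{BO}, so it has a value
$\eta(P)\in \rH^3(L)$ at each $P\in X(L)$. For every field $K/\bQ$, sending a
closed point $P$ to $\cores_{K(P)/K}\eta(P)$ defines a homomorphism
$$\eta_K:\CH_0(X_K)\ra \rH^3(K);$$
see \cite[\S 2]{Merkurjev}.
\end{itemize}

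\subsection*{An unramified class}
Put
$$
r=u^2-1,\quad r'=10-u^2,\quad s=v^2-1,\quad s'=10-v^2,
$$
so that
\begin{equation} \label{eqn:relations}
r+r'=s+s'=9, \quad y^2-2z^2=rr'ss'.
\end{equation}

\begin{prop} \label{prop:unram}
The class $\eta=(2,r,s)\in \rH^3(\bQ(X))$ is unramified.
\end{prop}
\begin{proof}
Let $\nu$ be a discrete valuation of $\bQ(X)$, trivial on $\bQ$. We work in the
completion. The residue of $\eta$ vanishes if $2$ is a square in the residue
field, or if $\nu(r)$ and $\nu(s)$ are both even. By symmetry, we may thus
assume that $2$ is not a square in the residue field and that $\nu(r)$ is odd.
The first assumption implies that $\nu(y^2-2z^2)$ is even.

If $\nu(u)<0$ then $\nu(r)=2\nu(u)$ would be even. Hence $\nu(u)\ge 0$ and
$\nu(r)>0$, so $r'=9-r$ is a square. By \eqref{eqn:relations}, one of $s,s'$
has odd valuation. The same reasoning shows that the other one is a square.

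If $s$ is a square then $\eta=0$ in the completion. If $s'$ is a square then
$(2,rs)=0$, by \eqref{eqn:relations}, and
$$
\eta=(2,r,r)=(2,-1,r)=0.
$$
In either case the residue vanishes.
\end{proof}

\begin{prop} \label{prop:length}
Let $K/\bQ$ be a field and $\xi$ an effective zero-cycle of degree $m$ on
$X_K$. Then
$$
\eta_K(\xi)=\sum_{j=1}^m (2,b_j,c_j)
$$
for some $b_j,c_j\in K^{\times}$.
\end{prop}
\begin{proof}
We first check that $\eta(P)$ has the form $(2,b,c)$ for every $P\in X(L)$.
This is clear for $P\in U(L)$. In general, since $X$ is smooth, $P$ lifts to an
$L[[T]]$-point whose generic point lies in $U$. The \'etale cohomology of
$L[[T]]$ equals that of $L$. So the image of $\eta(P)$ in $\rH^3(L((T)))$ is
the value of $\eta$ at this generic point, a symbol $(2,b',c')$. Applying the
specialization (G1) gives the claim.

For a closed point $P$ with residue field $L$, the projection formula gives
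$$\eta_K(P)=(2)\cup \cores_{L/K}(b,c).$$
Now apply (G2) and sum over the points of $\xi$.
\end{proof}

\subsection*{Non-effective cycles}

\begin{theo} \label{theo:eff}
For every $m\ge 0$, there exist a finitely generated field $K/\bQ$ and a
zero-cycle of degree $m$ on $X_K$ that is not rationally equivalent to an
effective cycle.
\end{theo}
\begin{proof}
Set $n=m+1$. Let $\widehat{K}$ be the completion of
$\bQ(u_1,v_1,\ldots,u_n,v_n)$ for the $3$-adic Gauss valuation, with residue
field
$$\kappa=\bF_3(u_1,v_1,\ldots,u_n,v_n).$$
Write $r_i=u_i^2-1$ and $s_i=v_i^2-1$. Since
$$
g(u_i)g(v_i)\equiv (r_is_i)^2 \pmod 3,
$$
Hensel's Lemma gives $y_i\in \widehat{K}$ with $y_i^2=g(u_i)g(v_i)$. Let
$K\subset\widehat{K}$ be generated by all the $u_i,v_i,y_i$. Consider
$$
\xi=P_1+\cdots+P_n-O, \quad P_i=(u_i,v_i,y_i,0)\in U(K),
$$
a cycle of degree $m$. We have $\eta(O)=(2,-1,-1)=0$. If $\xi$ were rationally
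equivalent to an effective cycle then (G3) and Proposition~\ref{prop:length}
would give
\begin{equation} \label{eqn:short}
\sum_{i=1}^n (2,r_i,s_i)=\sum_{j=1}^{n-1}(2,b_j,c_j)
\end{equation}
in $\rH^3(K)$. We restrict to $\widehat{K}$, specialize to $\kappa$, and
restrict to the iterated Laurent series field
$$
\kappa'=\bF_3((u_1-1))((v_1-1))\cdots((u_n-1))((v_n-1)).
$$
This yields a relation of the form \eqref{eqn:short} over $\kappa'$.

The elements $r_1,s_1,\ldots,r_n,s_n$ are successive uniformizers of $\kappa'$.
By (G1), the square-free monomials in their classes are a basis of
$\rH^*(\kappa')$ over
$$
\rH^*(\bF_3)=\bF_2[\epsilon]/\langle\epsilon^2\rangle, \quad
\epsilon=(2)=(-1).
$$
Hence the annihilator of $\epsilon$ is the ideal generated by $\epsilon$.
Moreover, the quotient by this ideal is the exterior algebra on the
$\bF_2$-vector space with basis $r_1,s_1,\ldots,r_n,s_n$. Thus
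\eqref{eqn:short} implies
$$
\sum_{i=1}^n r_i\wedge s_i=\sum_{j=1}^{n-1} \beta_j\wedge \gamma_j
$$
for some vectors $\beta_j,\gamma_j$. The left side has rank $2n$ and the right
side has rank at most $2n-2$, a contradiction.
\end{proof}

The fields in Theorems~\ref{theo:odd} and \ref{theo:eff} vary with the degree.
In particular, the argument gives no control over the genus of the curve $C$.

\begin{ques}
Are the finite values of $\odd(X_{f,a})$ bounded when the ground field is
$\bC(x,t)$, or a fixed number field?
\end{ques}

\begin{thebibliography}{GHMS05}

\bibitem[AS26]{AS}
V.~Alexeev and S.~Schreieder,
\emph{Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces},
arXiv:2609.15930, 2026.

\bibitem[Bea83]{Beauville}
A.~Beauville,
\emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle},
J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BO74]{BO}
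S.~Bloch and A.~Ogus,
\emph{Gersten's conjecture and the homology of schemes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem[BDPP13]{BDPP}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and Th.~Peternell,
\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension},
J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[CT02]{CTGabber}
J.-L.~Colliot-Th\'el\`ene,
\emph{Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees},
with an appendix by O.~Gabber, Enseign. Math. \textbf{48} (2002), 127--146.

\bibitem[CT20]{CTdP}
J.-L.~Colliot-Th\'el\`ene,
\emph{Z\'ero-cycles sur les surfaces de del Pezzo (Variations sur un th\`eme de
Daniel Coray)},
Enseign. Math. \textbf{66} (2020); arXiv:2005.06876.

\bibitem[CTC79]{CTC}
J.-L.~Colliot-Th\'el\`ene and D.~Coray,
\emph{L'\'equivalence rationnelle sur les points ferm\'es des surfaces
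rationnelles fibr\'ees en coniques},
Compositio Math. \textbf{39} (1979), 301--332.

\bibitem[CTO89]{CTO}
J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren,
\emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple
d'Artin et Mumford},
Invent. Math. \textbf{97} (1989), 141--158.

\bibitem[Cor76]{Coray}
D.~Coray,
\emph{Algebraic points on cubic hypersurfaces},
Acta Arith. \textbf{30} (1976), 267--296.

\bibitem[DR15]{DR}
A.~Duncan and Z.~Reichstein,
\emph{Versality of algebraic group actions and rational points on twisted
varieties},
J. Algebraic Geom. \textbf{24} (2015), 499--530.

\bibitem[GMS03]{GMS}
S.~Garibaldi, A.~Merkurjev, and J.-P.~Serre,
\emph{Cohomological invariants in Galois cohomology},
University Lecture Series 28, Amer. Math. Soc., 2003.

\bibitem[GHMS05]{GHMS}
T.~Graber, J.~Harris, B.~Mazur, and J.~Starr,
\emph{Rational connectivity and sections of families over curves},
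Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 671--692.

\bibitem[GHS03]{GHS}
T.~Graber, J.~Harris, and J.~Starr,
\emph{Families of rationally connected varieties},
J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[Kob87]{Kobayashi}
S.~Kobayashi,
\emph{Differential geometry of complex vector bundles},
Princeton University Press, 1987.

\bibitem[Kol96]{KollarBook}
J.~Koll\'ar,
\emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[Kol04]{KollarSpec}
J.~Koll\'ar,
\emph{Specialization of zero cycles},
Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 689--708.

\bibitem[Kol16]{KollarSym}
J.~Koll\'ar,
\emph{Symmetric powers of Severi--Brauer varieties},
arXiv:1603.02104, 2016.

\bibitem[KL09]{KL}
J.~Koll\'ar and M.~Larsen,
\emph{Quotients of Calabi--Yau varieties},
Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270,
Birkh\"auser, 2009, 179--211.

\bibitem[Lin15]{Lin}
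H.-Y.~Lin,
\emph{Rational maps from punctual Hilbert schemes of K3 surfaces},
Manuscripta Math. \textbf{146} (2015).

\bibitem[Mer08]{Merkurjev}
A.~Merkurjev,
\emph{Unramified elements in cycle modules},
J. Lond. Math. Soc. (2) \textbf{78} (2008), 51--64.

\bibitem[Por24]{Porzio}
M.~Porzio,
\emph{On the stable birationality of Hilbert schemes of points on surfaces},
preprint, 2024.

\bibitem[RY00]{RY}
Z.~Reichstein and B.~Youssin,
\emph{Essential dimensions of algebraic groups and a resolution theorem for
$G$-varieties},
with an appendix by J.~Koll\'ar and E.~Szab\'o,
Canad. J. Math. \textbf{52} (2000), 1018--1056.

\bibitem[RT83]{RT}
S.~Rosset and J.~Tate,
\emph{A reciprocity law for $K_2$-traces},
Comment. Math. Helv. \textbf{58} (1983), 38--47.

\bibitem[Spr52]{Springer}
T.~A.~Springer,
\emph{Sur les formes quadratiques d'indice z\'ero},
C. R. Acad. Sci. Paris \textbf{234} (1952), 1517--1519.

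\bibitem[Voi25a]{VoisinDP}
C.~Voisin,
\emph{Rank 2 vector bundles and degrees of points of del Pezzo surfaces},
arXiv:2509.17996, 2025.

\bibitem[Voi25b]{VoisinFano}
C.~Voisin,
\emph{Unboundedness of zero-cycles on higher dimensional Fano manifolds},
arXiv:2511.23080, 2025.

\end{thebibliography}

\end{document}
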